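\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoremp}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title{\bf Quantitative Tverberg theorems with optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given $n$ sets in $\R^d$, each with a unit ball in its convex hull, we choose one point from each set and split the points into $m$ parts whose convex hulls share a ball. For all $d$, $m$ and $n\ge Cdm$, we show that the largest radius that can be guaranteed is $\min\{1,\sqrt{\log(n/dm)/d}\}$, up to an absolute constant. We also obtain the optimal bound for volume, a version for a single set of points, and a Tverberg theorem for $O(dm)$ convex bodies that loses only a factor $6^{-d}$ in volume.
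\end{abstract}

\section{Introduction}

The theorems of Carath\'eodory, Helly and Tverberg are statements about a single point. Their quantitative versions, initiated by B\'ar\'any, Katchalski and Pach \cite{BKP}, ask for a ball or a set of large volume in its place. Much work has gone into the dependence on the dimension in the first two cases. This paper determines it in the third.

We start from the classical result and its quantitative form; see \cite{BS} for a survey.

\begin{theoremp}[Tverberg, 1966 \cite{Tve}]
Any $(d+1)(m-1)+1$ points in $\R^d$ can be split into $m$ parts whose convex hulls intersect.
\end{theoremp}

\begin{theoremp}[De Loera, La Haye, Rolnick, Sober\'on, 2017 {\cite[Theorem 4.1]{DLRS}}]
Let $n=(2dm-1)(d+1)+1$, and suppose that the convex hull of each of $T_1,\dots,T_n\subset\R^d$ contains a unit ball. Then some points $t_i\in T_i$ can be split into $m$ parts whose convex hulls contain a common ball of radius $(\pi/e^2)d^{-2d-2}$.
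\end{theoremp}

Let $r(d,m,n)$ be the supremum of the radii that can be guaranteed here with $n$ sets. It is zero for $n<(d+1)m$, since some part then has at most $d$ points. Put
\[
\rho(d,m,n)=\min\left\{1,\sqrt{\frac{\log(n/dm)}{d}}\right\}.
\]
Throughout, $c$ and $C$ are positive absolute constants whose values may change between statements. Our main result, Theorem \ref{thm:tverberg} together with Proposition \ref{prop:optimal}, gives
\begin{equation}\label{eq:main}
c\,\rho(d,m,n)\le r(d,m,n)\le C\,\rho(d,m,n)\qquad\text{for all } d,\ m \text{ and } n\ge Cdm .
\end{equation}
In particular, a constant multiple of Tverberg's own number of sets already gives radius $c/\sqrt d$.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
 & Number of sets & Common part \\
\hline
One point per set, \cite{DLRS} & about $2d^2m$ & radius $cd^{-2d-2}$\\
One point per set, (\ref{thm:tverberg}) & any $n\ge Cdm$ & radius $c\rho$, volume $(c\rho)^d$\\
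\hline
Whole bodies, \cite{SXS} & about $d^2m/2$ & volume $d^{-O(d)}$\\
Whole bodies, (\ref{thm:bodies}) & $O(dm)$ & volume $6^{-d}$\\
\hline
\end{tabular}
\caption{\emph{Earlier and new quantitative Tverberg theorems.} Parentheses refer to theorems of this paper. The given sets contain a unit ball or have volume one, as appropriate. Both bounds in the second row are optimal up to the value of $c$.}
\end{table}

The proof in \cite{DLRS} first finds a Tverberg partition of the centers into $2dm$ parts, and then extracts a single point from each of them. This wastes a factor of $d$, and its authors remark that the unused sets point to a stronger theorem. We choose the points, the partition and the common center together, by maximizing one potential. Every chosen point carries two weights. The first weights keep each part balanced around the common center. The second weights build a zonotope that contains the desired body. A fixed charge for every nonzero weight keeps the parts small.

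Several ingredients come from earlier work. Moving the common point to show that an unused point improves some part is the idea of the proofs of Tverberg's theorem in \cite{TV,Rou}. The first weights are controlled by Lewis' determinant \cite{Lew}. The second are controlled by the volume of a Minkowski difference, which Reis and Rothvoss \cite{RR} used to sparsify zonotopes. We use that volume as a barrier, in the spirit of \cite{BSS}.

The rest of the introduction describes the results by type. Section \ref{sec:car} contains the main argument and the Carath\'eodory-type results, Section \ref{sec:helly} a Helly-type consequence, and Section \ref{sec:tverberg} the Tverberg-type results.

\subsection*{Carath\'eodory-type contributions}

If $\conv X$ contains the unit ball, then some $2d$ points of $X$ have a concentric ball of radius $1/(6d^2)$ in their convex hull \cite{IN}. For $2d$ color classes, the radius $cd^{-2d-2}$ was obtained in \cite{DLRS}. Ivanov \cite{IvaS} allowed the classes to have different centers, with radius $(3d)^{-2d^2}$.

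Theorem \ref{thm:master} is a colorful Carath\'eodory theorem that produces $m$ disjoint colorful sets at once. All our other existence results follow from it. Its case $m=1$ gives a colorful Steinitz theorem with different centers and a radius of optimal order, for any $n\ge Cd$ classes (Corollary \ref{cor:steinitz}).

\subsection*{Helly-type contributions}

Colorful Helly theorems with exactly $2d$ classes were recently proved for the diameter \cite{INH} and for the volume \cite{IvaH}. As a by-product of our method, Theorem \ref{thm:helly} gives the optimal order of the loss for the diameter with any $n\ge Cd$ classes.

\subsection*{Tverberg-type contributions}

Theorem \ref{thm:tverberg} needs a much weaker hypothesis than \eqref{eq:main}. No single set has to be large. It is enough that the convex hull of the union stays large when any $Cdm$ of the sets are deleted. The sets may therefore be single points, and we obtain a quantitative Tverberg theorem for a point set (Corollary \ref{cor:points}). The hypothesis is modeled on Tverberg's, which says that something remains after any $(d+1)(m-1)$ points are deleted. Size may be measured by inradius or by volume.

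A second kind of quantitative Tverberg theorem distributes whole convex sets among the parts \cite{RS,SXS,Dil}. Sarkar, Xue and Sober\'on \cite{SXS} showed that $(m-1)d(d+3)/2+1$ ellipsoids of volume one can be split with no loss of volume. For general convex bodies, passing to John ellipsoids then loses a factor $d^{-O(d)}$. Theorem \ref{thm:bodies} uses $O(dm)$ bodies and loses $6^{-d}$.

We say nothing about the range $(d+1)m\le n<Cdm$. For the same reason, we do not settle the conjecture of \cite{BKP} that exactly $2d$ points suffice for radius $c/\sqrt d$ in Steinitz' theorem. We also do not treat partitions with color restrictions of B\'ar\'any--Larman type.

\section{Quantitative Carath\'eodory theorems}\label{sec:car}

We write $h_K$ for the support function of $K$, $\pos X$ for the convex cone generated by $X$, and $B$ for the Euclidean unit ball. A \emph{symmetric set} is a nonempty compact convex set $K$ with $K=-K$. An \emph{average} of sets is a Minkowski combination with nonnegative coefficients of sum one.

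\begin{definition}
A \emph{piece} in $\R^D$ is a set $E=v_E+M_E$, where $v_E\in\R^D$ and $M_E$ is a symmetric set. We put $S_E=[-v_E,v_E]+M_E$.
\end{definition}

Except in Theorem \ref{thm:bodies}, all pieces will be single points, so that $S_E$ is a segment. Pieces of different colors are regarded as distinct.

\begin{theorem}[Colorful Carath\'eodory with many parts]\label{thm:master}
Let $0<\ep\le 1/10$ and $N\ge 37Dm/\ep^2$. Let $\mathcal E_1,\dots,\mathcal E_n$ be nonempty finite families of pieces in $\R^D$, considered as color classes. Suppose that for every $I\subset[n]$ with $|I|\le N$ there are a probability measure $\nu_I$ on $\bigcup_{i\notin I}\mathcal E_i$ and a symmetric set $L_I$ such that, with $c_I=\int v_E\,d\nu_I(E)$,
\begin{equation}\label{eq:hyp}
\int h_{S_E}(u)\,d\nu_I(E)\ge(1-2\ep)\,|\ip{c_I}{u}|+h_{L_I}(u)\qquad\text{for all }u\in\R^D .
\end{equation}
Then there are a point $p$ in the convex hull of the $c_I$, an average $L$ of the $L_I$, a partition $[n]=I_1\cup\dots\cup I_m$, pieces $E_i\in\mathcal E_i$ and weights $\omega_i\ge0$ such that, for every $j$,
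\[
\sum_{i\in I_j}\omega_i v_{E_i}=p\qquad\text{and}\qquad \sum_{i\in I_j}\omega_i S_{E_i}\supset(1-3\ep)[-p,p]+\tfrac12L .
\]
\end{theorem}

The proof needs two lemmas, one for each kind of weight. For a positive continuous function $f$ on $S^{D-1}$, let
\[
W(f)=\{x:\ip xu\le f(u)\text{ for all }u\in S^{D-1}\},
\]
and let $\sigma_f$ be the surface area measure of $W(f)$ divided by $\vol W(f)$. Aleksandrov's lemmas \cite[Section 7.5]{Sch} state that, for every continuous $g$,
\begin{equation}\label{eq:alek}
\int f\,d\sigma_f=D,\qquad \frac{d}{ds}\Big|_{s=0}\log\vol W(f+sg)=\int g\,d\sigma_f .
\end{equation}

\begin{lemma}\label{lem:wulff}
Let $f$ be positive, even and continuous, let $S$ be a symmetric set, and put $\alpha=\int h_S\,d\sigma_f$. Then $\vol W(f+h_S)\ge(1+\alpha)\vol W(f)$. If $\alpha<1$, then $f-h_S$ is positive and $\vol W(f-h_S)\ge(1-\alpha)\vol W(f)$.
\end{lemma}

\begin{proof}
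Put $W_s=W(f+sh_S)$ on the interval of those $s$ for which $f+sh_S>0$. By \eqref{eq:alek}, the derivative of $\vol W_s$ is $D$ times the mixed volume $V(W_s,\dots,W_s,S)$. This is nondecreasing, because $W_s$ increases with $s$. So $\vol W_s$ is convex, and $\vol W_s\ge(1+s\alpha)\vol W_0$ on the interval.

If the interval has a finite left endpoint, then $\vol W_s$ tends to zero there, since $W_s$ stays bounded and lies in a slab whose width tends to zero. For $\alpha<1$ this endpoint must therefore be smaller than $-1$.
\end{proof}

For finitely many vectors $v_k\in\R^D$ with weights $w_k\ge 0$, define
\[
\Lambda(w)=\max_{|\varphi_k|\le1}\ \log\Big|\det\sum_k w_k\varphi_kv_k^{T}\Big| .
\]

\begin{lemma}[Lewis position]\label{lem:lewis}
Suppose $\Lambda(w)>-\infty$. There is an invertible matrix $A$ such that, with $\|v\|=|Av|$, $\varphi(v)=Av/|Av|$ and $\varphi(0)=0$,
\begin{equation}\label{eq:iso}
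\sum_k w_k\|v_k\|\,\varphi(v_k)\varphi(v_k)^T=\mathrm{Id},\qquad\text{and hence}\qquad \sum_k w_k\|v_k\|=D .
\end{equation}
Moreover, for any weights $w'_k\ge0$ on any finite family of vectors $v'_k$,
\begin{equation}\label{eq:minor}
\Lambda(w')\ge\Lambda(w)+\log\Big|\det\sum_k w'_k\|v'_k\|\,\varphi(v'_k)\varphi(v'_k)^T\Big| .
\end{equation}
\end{lemma}

\begin{proof}
Let $T=\sum w_k\varphi_kv_k^T$ attain the maximum, and put $A=(T^{-1})^T$. Replacing $\varphi_k$ by $\psi$ multiplies $\det T$ by $1+w_k\ip{\psi-\varphi_k}{Av_k}$. So $\varphi_k=\varphi(v_k)$ whenever $w_kv_k\ne0$, and \eqref{eq:iso} is the identity $TA^T=\mathrm{Id}$. For \eqref{eq:minor}, note that $\sum w'_k\varphi(v'_k)v_k'^{\,T}$ is the matrix in \eqref{eq:minor} multiplied on the right by $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:master}]
Put $\theta=1-3\ep$ and fix $\delta\in(0,1)$. We let $\delta\to0$ at the end.

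\medskip
\noindent\textbf{Step 1: the potential.} A \emph{state} consists of the following data.
\begin{itemize}
\item A point $p$ in the convex hull of the $c_I$, and numbers $t_I\ge0$ with $\sum_I t_I\le1/2$.
\item For each color $i$, a piece $E_i\in\mathcal E_i$ and one of $m$ parts to which it is assigned. Each part also has its own copies of the $2D$ \emph{auxiliary} points $\pm e_1,\dots,\pm e_D$ as members.
\item Two weights $w_E,z_E\ge0$ for each member $E$ of each part, such that
\begin{equation}\label{eq:balance}
\sum_{E\text{ in part }j}(w_E+z_E)\,v_E=p\qquad\text{for every }j .
\end{equation}
\end{itemize}
Let $\kappa_E=1/\delta$ for auxiliary points and $\kappa_E=1$ for all other pieces. For part $j$, let $\Lambda_j$ be the value of $\Lambda$ for the vectors $v_E$ with weights $w_E$. With sums over the members of the part, put
\[
V_j=\sum_E\kappa_E(w_E+z_E),\qquad f_j=\sum_Ez_Eh_{S_E}-\theta\,|\ip p\cdot|-\sum_It_Ih_{L_I}.
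\]
The potential of the state is
\begin{align*}
\Phi={}&\sum_{j=1}^m\big(\Lambda_j+\log\vol W(f_j)-V_j\big)+8Dm\sum_It_I\\
&-\frac1{64}\,\#\{i:w_{E_i}>0\}-\frac{\ep^2}{20}\,\#\{i:z_{E_i}>0\},
\end{align*}
where $\Phi=-\infty$ if some $f_j$ is not positive on the sphere.

The potential is finite for some state: take all $t_I=0$, and give positive weights to the auxiliary points only. It is upper semicontinuous. It tends to $-\infty$ when the weights grow, because $V_j$ grows linearly and the other terms at most logarithmically. So $\Phi$ attains its maximum, and we fix a maximizing state.

A color $i$ is \emph{used} if $w_{E_i}+z_{E_i}>0$. A piece is \emph{available} to a part if it is a member of that part or belongs to an unused color. In the second case it can be made a member, with zero weights, without changing $\Phi$.

\medskip
\noindent\textbf{Step 2: prices.} In Steps 2 and 3 we fix a part and omit its index. Let $A$, $\|\cdot\|$ and $\varphi$ be given by Lemma \ref{lem:lewis}, and write $\varphi_E=\varphi(v_E)$. With $\sigma=\sigma_f$, put
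\[
a(E)=\int h_{S_E}\,d\sigma,\qquad a(v)=\int|\ip vu|\,d\sigma(u),\qquad \tau=\sum_It_I\int h_{L_I}\,d\sigma .
\]

Perturb the positive weights in a direction $(\dot w,\dot z)$ with $\sum(\dot w_E+\dot z_E)v_E=0$. By \eqref{eq:alek} and \eqref{eq:minor}, a step of size $s$ changes $\Phi$ by at least
\[
s\Big(\sum\dot w_E(\|v_E\|-\kappa_E)+\sum\dot z_E(a(E)-\kappa_E)\Big)+o(s).
\]
Both signs of $s$ are allowed, so the bracket vanishes for all such directions. Hence there is a vector $U\in\R^D$ such that the \emph{price} $\pi(E)=\ip{v_E}U+\kappa_E$ satisfies
\begin{equation}\label{eq:price}
\pi(E)=\|v_E\|\ \text{ if }w_E>0,\qquad \pi(E)=a(E)\ \text{ if }z_E>0 .
\end{equation}
By \eqref{eq:alek} we have $\sum z_Ea(E)=D+\theta a(p)+\tau$. Together with \eqref{eq:iso}, \eqref{eq:balance} and \eqref{eq:price}, this gives
\begin{equation}\label{eq:total}
\ip pU+V=\sum_E(w_E+z_E)\,\pi(E)=2D+\theta a(p)+\tau .
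\end{equation}

The following operation restores \eqref{eq:balance} after a change of weights. Let $F$ be an available piece, and let $y\in\R^D$ and $s\in\R$ satisfy $\|y\|+|s|\|v_F\|\le1/2$. The \emph{$(y,s)$-adjustment} multiplies every $w_E$ by $1+\ip{\varphi_E}{Ay}\ge 1/2$, and then adds $s$ to $w_F$. We use it only when the new $w_F$ is nonnegative.

\medskip
\noindent\textbf{Claim.} The adjustment changes $\sum w_Ev_E$ by $y+sv_F$. It changes $\Lambda-V$ by at least
\begin{equation}\label{eq:adjust}
\ip yU+s(\|v_F\|-\kappa_F)-(\|y\|+|s|\|v_F\|)^2 .
\end{equation}

Put $b_E=w_E\|v_E\|$. The first assertion follows from $\sum b_E\ip{\varphi_E}{Ay}\varphi_E=Ay$. For the second, the matrix in \eqref{eq:minor} is $\mathrm{Id}+\Delta$, where
\[
\Delta=\sum_Eb_E\ip{\varphi_E}{Ay}\varphi_E\varphi_E^T+s\|v_F\|\varphi_F\varphi_F^T .
\]
For any matrix $H$, the Cauchy--Schwarz inequality and \eqref{eq:iso} give
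\[
\Big|\sum_Eb_E\ip{\varphi_E}{Ay}\ip{\varphi_E}{H\varphi_E}\Big|\le\|y\|\Big(\sum_Eb_E|H\varphi_E|^2\Big)^{1/2}=\|y\|\,\|H\|_{HS}.
\]
So $\|\Delta\|_{HS}\le\|y\|+|s|\|v_F\|\le1/2$, and $\log\det(\mathrm{Id}+\Delta)\ge\tr\Delta-\|\Delta\|_{HS}^2$. By \eqref{eq:price}, $\tr\Delta$ minus the change in $V$ equals $\ip yU+s(\|v_F\|-\kappa_F)$. This proves the claim.

\medskip
\noindent\textbf{Step 3: adding and removing a weight.} We prove four inequalities. In each case, a violation gives a state with larger potential.

\smallskip
(i) \emph{Every available $F$ has $\pi(F)>0$ and $\|v_F\|\le2\pi(F)$.}

This is clear if $v_F=0$. Otherwise put $s=1/(16\|v_F\|)$ and apply the $(-sv_F,s)$-adjustment. It preserves \eqref{eq:balance} and creates at most one new positive weight. By \eqref{eq:adjust},
\[
0\ge\frac1{16}\Big(1-\frac{\pi(F)}{\|v_F\|}\Big)-\frac1{64}-\frac1{64},
\]
so $\pi(F)\ge\|v_F\|/2$.

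\smallskip
(ii) \emph{If $F$ is not auxiliary and $w_F>0$, then $b_F\ge1/17$.}

Suppose not, and put $s=w_F/(1-b_F)$. Then $s\|v_F\|<1/16$. The $(sv_F,-s)$-adjustment preserves \eqref{eq:balance} and makes $w_F$ zero. Since $\pi(F)=\|v_F\|$, it changes $\Phi$ by at least $1/64-4s^2\|v_F\|^2>0$.

\smallskip
(iii) \emph{Every available $F$ has $a(F)\le(1+\ep)\pi(F)$.}

Suppose not. Add $\zeta=\ep/(10\pi(F))$ to $z_F$ and apply the $(-\zeta v_F,0)$-adjustment. By (i), $\|\zeta v_F\|\le\ep/5$. By Lemma \ref{lem:wulff} and \eqref{eq:adjust}, $\Phi$ changes by at least
\[
\log(1+\zeta a(F))-\zeta\pi(F)-\frac{\ep^2}{25}-\frac{\ep^2}{20}
\ge\log\Big(1+\frac{\ep+\ep^2}{10}\Big)-\frac\ep{10}-\frac{9\ep^2}{100}.
\]
This is positive, by $\log(1+x)\ge x-x^2/2$ and $\ep\le 1/10$.

\smallskip
(iv) \emph{If $F$ is not auxiliary and $z_F>0$, then $z_Fa(F)\ge\ep/10$.}

Put $\alpha=z_Fa(F)=z_F\pi(F)$ and $y=z_Fv_F$, and suppose $\alpha<\ep/10$. By (i), $\|y\|\le2\alpha$. Set $z_F$ to zero and apply the $(y,0)$-adjustment. By Lemma \ref{lem:wulff} and \eqref{eq:adjust}, $\Phi$ changes by at least
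\[
\log(1-\alpha)+\alpha-4\alpha^2+\frac{\ep^2}{20}\ge\frac{\ep^2}{20}-5\alpha^2>0 .
\]

\medskip
\noindent\textbf{Step 4: at most $N$ colors are used.} Put $P_I=\sum_j\int h_{L_I}\,d\sigma_j$. By \eqref{eq:alek}, the derivative of $\Phi$ in $t_I$ is $8Dm-P_I$. Hence $P_I\le8Dm$ whenever $t_I>0$, and
\begin{equation}\label{eq:tau}
\sum_j\tau_j=\sum_It_IP_I\le4Dm .
\end{equation}
In each part, $a(v_E)\le a(E)$. So \eqref{eq:balance}, (iii) and \eqref{eq:total} give
\[
a_j(p)\le\sum_E(w_E+z_E)\,a_j(E)\le(1+\ep)\big(2D+\theta a_j(p)+\tau_j\big).
\]
Since $1-(1+\ep)\theta\ge2\ep(1+\ep)$, it follows that $a_j(p)\le(2D+\tau_j)/(2\ep)$.

By (ii) and \eqref{eq:iso}, at most $17D$ colors of part $j$ have $w>0$. By (iv), the number of its colors with $z>0$ is at most
\[
\frac{10}\ep\big(D+\theta a_j(p)+\tau_j\big)\le\frac6{\ep^2}(2D+\tau_j).
\]
By \eqref{eq:tau}, the number of used colors is at most $17Dm+36Dm/\ep^2\le N$.

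\medskip
\noindent\textbf{Step 5: moving the common point.} Let $J$ be the set of used colors. By Step 4, the measure $\nu_J$ is defined. Every piece in its support is available to every part.

For small $\eta>0$, replace $p$ by $p+\eta(c_J-p)$, and apply the $(\eta(c_J-p),0)$-adjustment in every part. By convexity, the new $f_j$ is at least
\[
f_j-\eta\theta\big(|\ip{c_J}\cdot|-|\ip p\cdot|\big).
\]
The potential cannot increase, so \eqref{eq:alek} and \eqref{eq:adjust} give
\[
\sum_j\Big(\ip{c_J-p}{U_j}-\theta\big(a_j(c_J)-a_j(p)\big)\Big)\le0 .
\]
Put $Q=\sum_ja_j(c_J)$ and $V_*=\sum_jV_j$. With \eqref{eq:total} and \eqref{eq:tau}, we obtain
\begin{equation}\label{eq:move}
\sum_j\ip{c_J}{U_j}\le6Dm-V_*+\theta Q .
\end{equation}
Now integrate (iii) against $\nu_J$ and sum over the parts. By \eqref{eq:hyp} and \eqref{eq:move},
\[
(1-2\ep)Q+P_J\le(1+\ep)\sum_j\big(\ip{c_J}{U_j}+1\big)\le(1+\ep)(7Dm-V_*+\theta Q).
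\]
Since $(1+\ep)\theta\le1-2\ep$ and $Q\ge0$, we conclude that
\[
P_J+(1+\ep)V_*\le7(1+\ep)Dm<8Dm .
\]
Thus $V_*\le7Dm$ and $P_J<8Dm$. The second inequality forces $\sum_It_I=1/2$, since otherwise increasing $t_J$ would increase $\Phi$.

\medskip
\noindent\textbf{Step 6: removing the auxiliary points.} Because $V_*\le7Dm$, all weights are bounded independently of $\delta$, and the auxiliary points have total weight at most $7Dm\delta$. Let $\delta\to0$ along a sequence on which the pieces and the partition are constant, and on which $p$, the $t_I$ and the weights converge.

In the limit, put $\omega_i=w_{E_i}+z_{E_i}$ and $L=2\sum_It_IL_I$. Then \eqref{eq:balance} becomes the required equality. The inequality $f_j\ge0$, together with $\omega_i\ge z_{E_i}$, gives the required inclusion.
\end{proof}

To apply the theorem we need measures that satisfy \eqref{eq:hyp}. Let $K$ be a $d$-dimensional symmetric set and let $X$ be uniformly distributed in $K$. For $q\ge1$, the \emph{centroid body} $\Gamma_qK$ is the symmetric set with support function $u\mapsto(\E|\ip Xu|^q)^{1/q}$. We use two known facts; see \cite{BGVV} for both.
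\begin{itemize}
\item By Borell's lemma, $\Gamma_{2q}K\subset C_1\Gamma_qK$ for an absolute constant $C_1>1$.
\item By the inequality of Lutwak, Yang and Zhang \cite{LYZ},
\begin{equation}\label{eq:lyz}
\vol_d(\Gamma_qK)\ge\big(c\sqrt{q/d}\big)^d\vol_d(K)\qquad\text{for }1\le q\le d .
\end{equation}
\end{itemize}
If $K$ is an ellipsoid, then by symmetry $\Gamma_qK=\lambda K$, where $\lambda$ depends only on $q$ and $d$. By \eqref{eq:lyz}, $\lambda\ge c\sqrt{q/d}$.

\begin{theorem}[Quantitative colorful Carath\'eodory for cones]\label{thm:cones}
Let $N\ge Cdm$. There is $q\in[1,d]$ with $\sqrt{q/d}\ge c\,\rho(d,m,N)$ for which the following holds. Let $X_1,\dots,X_n\subset\R^{d+1}$ be nonempty finite sets. Suppose that for every $I\subset[n]$ with $|I|\le N$ there are a point $c_I$ and a $d$-dimensional symmetric set $K_I$ with
\[
c_I+K_I\subset\conv\bigcup_{i\notin I}X_i .
\]
Then there are a point $p$ in the convex hull of the $c_I$, an average $K$ of the sets $\Gamma_qK_I$, points $x_i\in X_i$ and a partition $[n]=I_1\cup\dots\cup I_m$ such that
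\[
p+\tfrac16K\subset\pos\{x_i:i\in I_j\}\qquad\text{for every }j .
\]
\end{theorem}

\begin{proof}
Put $D=d+1$ and $\ep=\sqrt{74dm/N}$, so that $N\ge37Dm/\ep^2$. Let
\[
q=\min\Big\{d,\ \frac{\log(1/\ep)}{4\log C_1}\Big\}.
\]
If $C$ is large enough, then $\ep\le1/64$, $q\ge1$ and $\log(1/\ep)\ge\frac14\log(N/dm)$. In particular $\sqrt{q/d}\ge c\,\rho(d,m,N)$.

Fix $I$ and $u$. Let $X$ be uniform in $K_I$, and write $h=h_{\Gamma_qK_I}(u)$. The Paley--Zygmund inequality for $|\ip Xu|^q$ and the symmetry of $X$ give
\[
\mathbb P\big(\ip Xu\ge h/2\big)\ge\tfrac12(1-2^{-q})^2C_1^{-2q}\ge\tfrac18\sqrt\ep\ge\ep .
\]
Therefore $\E\ip{c_I+X}u_+\ge\ep(\ip{c_I}u+h/2)$. Using $|s|=2s_+-s$, we get
\[
\E|\ip{c_I+X}u|\ge-(1-2\ep)\ip{c_I}u+\ep h .
\]
The same holds for $-u$, so $\E|\ip{c_I+X}u|\ge(1-2\ep)|\ip{c_I}u|+\ep h$.

Write $c_I+X$ as a convex combination of the points of $\bigcup_{i\notin I}X_i$, for instance by means of a triangulation. Let $\nu_I$ give each point its expected coefficient. This measure has mean $c_I$. By convexity of $|\cdot|$, it satisfies \eqref{eq:hyp} with $L_I=\ep\Gamma_qK_I$.

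Apply Theorem \ref{thm:master}, with the points as pieces, and write $L=\ep K$. For every $j$,
\[
3\ep p+\tfrac\ep2K\subset p+\sum_{i\in I_j}\omega_i[-x_i,x_i]=\sum_{i\in I_j}[0,2\omega_ix_i]\subset\pos\{x_i:i\in I_j\}.
\]
Dividing by $3\ep$ completes the proof.
\end{proof}

\begin{corollary}[Colorful Steinitz with different centers]\label{cor:steinitz}
Let $n\ge Cd$, and let $T_1,\dots,T_n\subset\R^d$ satisfy $c_i+B\subset\conv T_i$. Then there are $t_i\in T_i$ and $x\in\conv\{c_1,\dots,c_n\}$ such that
\[
x+c\,\rho(d,1,n)B\subset\conv\{t_1,\dots,t_n\}.
\]
\end{corollary}

\begin{proof}
Pass to finite subsets whose convex hulls contain $c_i+\frac12B$. Apply Theorem \ref{thm:cones} to the sets $T_i\times\{1\}$, with $m=1$ and $N=n-1$. For each $I$ use the ball of some color $i\notin I$.
\end{proof}

\section{Quantitative Helly theorems}\label{sec:helly}

Affine functions on $\R^d$ form a space of dimension $d+1$. Applying Theorem \ref{thm:cones} in that space gives a colorful Helly theorem, which we state for half-spaces.

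\begin{theorem}[Colorful quantitative Helly with diameter]\label{thm:helly}
Let $n\ge Cd$. Let $\mathcal F_1,\dots,\mathcal F_n$ be finite families of closed half-spaces in $\R^d$, each with a nonempty intersection of diameter at most one. Then there are $H_i\in\mathcal F_i$ such that $H_1\cap\dots\cap H_n$ has diameter at most $C/\rho(d,1,n)$.
\end{theorem}

\begin{proof}
Write each half-space as $\{f\ge0\}$ with $f$ affine, and pick $z_i\in\bigcap\mathcal F_i$. For $|g|\le1$, the function $1+\ip g{\cdot-z_i}$ is nonnegative on $\bigcap\mathcal F_i$. By Farkas' lemma, it lies in the cone generated by the functions of $\mathcal F_i$ and the constant $1$.

Let $X_i$ consist of $0$ and sufficiently large multiples of these generators. Then $\conv X_i\supset1+K_i$, where $K_i=\{\ip g{\cdot-z_i}:|g|\le1\}$ is a $d$-dimensional ellipsoid. Apply Theorem \ref{thm:cones} with $m=1$ and $N=n-1$. We obtain one function from each $X_i$ and a point $z\in\conv\{z_1,\dots,z_n\}$ such that the cone of the chosen functions contains
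\[
1+\ip g{\cdot-z}\qquad\text{for all }|g|\le c\,\rho(d,1,n).
\]
Let $H_i$ be the half-space of the $i$th chosen function, or any member of $\mathcal F_i$ if that function is constant. Every point of $\bigcap H_i$ is then within distance $1/(c\rho(d,1,n))$ of $z$.
\end{proof}

\section{Quantitative Tverberg theorems}\label{sec:tverberg}

We will use the classical fact that every convex body $P\subset\R^d$ contains a translate of a symmetric set of volume at least $2^{-d}\vol P$. Indeed, this is the mean value of $\vol(P\cap(2y-P))$ over $y\in P$.

\begin{theorem}[Optimal quantitative Tverberg]\label{thm:tverberg}
Let $N\ge Cdm$ and $\rho=\rho(d,m,N)$. Let $T_1,\dots,T_n$ be nonempty subsets of $\R^d$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] After deleting any $N$ or fewer of the sets, the convex hull of the union of the others contains a unit ball.
\item[(b)] After deleting any $N$ or fewer of the sets, the convex hull of the union of the others has volume at least one.
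\end{enumerate}
Then there are points $t_i\in T_i$ and a partition $[n]=I_1\cup\dots\cup I_m$ such that
\[
\bigcap_{j=1}^m\conv\{t_i:i\in I_j\}
\]
contains a ball of radius $c\rho$ in case (a), and has volume at least $(c\rho)^d$ in case (b).
\end{theorem}

\begin{proof}
There are finitely many sets $I$ of deleted indices. So we may replace the $T_i$ by nonempty finite subsets, in such a way that each remaining convex hull still contains a ball of radius $1/2$ in case (a), or has volume at least $1/2$ in case (b).

For each $I$, choose a translate $y_I+K_I$ of a symmetric set inside the remaining convex hull. In case (a) take $K_I=\frac12B$. In case (b) take $\vol K_I\ge2^{-d-1}$.

Apply Theorem \ref{thm:cones} to the sets $T_i\times\{1\}$, with $c_I=(y_I,1)$ and the symmetric sets $K_I\times\{0\}$. The resulting point has the form $p=(x,1)$. Intersecting the cones with $\R^d\times\{1\}$ gives
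\[
x+\tfrac16K\subset\conv\{t_i:i\in I_j\}\qquad\text{for every }j,
\]
where $K$ is an average of the sets $\Gamma_qK_I$. In case (a), $K$ is a ball of radius at least $c\rho$. In case (b), \eqref{eq:lyz} and the Brunn--Minkowski inequality give $\vol K\ge(c\rho)^d$.
\end{proof}

If every $\conv T_i$ is large by itself, we may take $N=n-1$. This gives the lower bound in \eqref{eq:main} and its analogue for volume. Both are optimal.

\begin{proposition}\label{prop:optimal}
Let $n\ge2dm$ and $T_1=\dots=T_n=B$. For any choice of points and any partition into $m$ parts, the intersection of the convex hulls has volume at most $(C\rho(d,m,n))^d\vol B$. In particular, it contains no ball of radius greater than $C\rho(d,m,n)$.
\end{proposition}

\begin{proof}
Some part has at most $n/m$ points. By \cite{BF,CP,Glu}, the convex hull of $k\ge2d$ points of $B$ has volume at most $\big(C\sqrt{\log(k/d)/d}\big)^d\vol B$. It is also contained in $B$.
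\end{proof}

When the sets $T_i$ are single points, nothing has to be chosen.

\begin{corollary}[Quantitative Tverberg for a point set]\label{cor:points}
Let $X\subset\R^d$ be finite and $N\ge Cdm$. Suppose that $\conv(X\setminus Y)$ contains a unit ball whenever $|Y|\le N$. Then $X$ can be split into $m$ parts whose convex hulls contain a common ball of radius $c\,\rho(d,m,N)$. If instead each $\conv(X\setminus Y)$ has volume at least one, then there is a partition for which the intersection of the convex hulls has volume at least $(c\,\rho(d,m,N))^d$.
\end{corollary}

\noindent\textbf{Remark.} For $m\ge2$, the order $dm$ cannot be lowered here. Take $(d+1)m-1$ points in general position and scale them up. The hypothesis holds with $N=(d+1)(m-1)-1$, but every partition has a part with at most $d$ points. We do not claim that the radius is optimal in this special case.

\medskip
Finally, we distribute whole convex bodies among the parts. The loss in each direction is then an absolute constant.

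\begin{theorem}[Quantitative Tverberg for convex bodies]\label{thm:bodies}
Every family of $n>3700(d+1)m$ convex bodies in $\R^d$, each of volume at least one, can be split into subfamilies $\mathcal A_1,\dots,\mathcal A_m$ such that
\[
\vol\Big(\bigcap_{j=1}^m\conv\bigcup\mathcal A_j\Big)\ge6^{-d}.
\]
\end{theorem}

\begin{proof}
Inside the $i$th body choose a set $y_i+M_i$, with $M_i$ symmetric and $\vol M_i\ge2^{-d}$. Identify $\R^d$ with $\R^d\times\{0\}\subset\R^{d+1}$. Let $\mathcal E_i$ consist of the single piece $E_i=v_i+M_i$, where $v_i=(y_i,1)$.

Take $D=d+1$, $\ep=1/10$ and $N=3700Dm$. For each $I$ with $|I|\le N$ choose $i\notin I$, let $\nu_I$ be concentrated on $E_i$, and put $L_I=M_i$. Then \eqref{eq:hyp} holds.

Theorem \ref{thm:master} gives a point $p=(x,1)$, an average $L$ of the $M_i$, and a partition such that, for every $j$,
\[
\tfrac{13}{10}p+\tfrac12L\subset2p+\sum_{i\in I_j}\omega_iS_{E_i}=\sum_{i\in I_j}\omega_i\big([0,2v_i]+E_i\big)\subset\pos\bigcup_{i\in I_j}E_i .
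\]
Hence the convex hull of every part contains $x+\frac5{13}L$. By the Brunn--Minkowski inequality, this set has volume at least $(5/26)^d\ge6^{-d}$.
\end{proof}

The number of bodies is of optimal order for $m\ge2$. To see this, take $(d+1)(m-1)$ points with no Tverberg partition into $m$ parts, scale them up, and place a ball of volume one around each.

\end{document}
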